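# A short proof of the optimal Lipschitz bound for minimum S–T cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Velegkas, Yoshida and Zhou gave a $(1+O(1/\sqrt n),\,O(\lambda_2))$-approximation algorithm for minimum $S$–$T$ cut with pointwise Lipschitz constant $O(n/\lambda_2)$, and proved a matching lower bound. We give an elementary proof of a stronger statement. Our algorithm charges one random price for every vertex on the source side and computes one exact minimum cut. It always returns a feasible cut of weight at most $\mathrm{OPT}+\lambda_2$, and its Lipschitz constant is at most $4n/\lambda_2$. The analysis takes about a page. It uses submodularity and the fact that a piecewise linear function is the integral of its slope. We also give a short proof of the lower bound.

## 1. Introduction

### Definitions

Let $G=(V,E)$ be an undirected graph on $n\ge2$ vertices with weights $w\in\mathbb R_{\ge0}^E$, and let $S,T\subseteq V$ be disjoint. The *feasible* sets are
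$$\mathcal F=\{X: S\subseteq X\subseteq V\setminus T\}.$$
This family is closed under union and intersection. Let $c_w(X)$ be the total weight of the edges with exactly one end in $X$, and let $\mathrm{OPT}(w)=\min_{X\in\mathcal F}c_w(X)$. A *$(\zeta,\alpha)$-approximation* is a feasible set of cut weight at most $\zeta\,\mathrm{OPT}+\alpha$. The second smallest eigenvalue of the Laplacian is
$$\lambda_2(w)=\min\Big\{\sum_{uv\in E}w_{uv}(y_u-y_v)^2:\ \|y\|_2=1,\ \sum_v y_v=0\Big\}.\tag{1}$$

Following Kumabe and Yoshida [KY], the *pointwise Lipschitz constant* of a randomized algorithm $\mathcal A$ at $w$ is
$$\mathrm{Lip}_{\mathcal A}(w)=\limsup_{w'\to w}\frac{\mathrm{EMD}(\mathcal A(w),\mathcal A(w'))}{\|w-w'\|_1}.$$
Here EMD is the minimum of $\mathbb E|X\triangle X'|$ over all couplings $(X,X')$ of the two output distributions. An upper bound with denominator zero is read as $+\infty$.

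### Previous results

For unweighted minimum $s$–$t$ cut, Varma and Yoshida [VY] obtained additive error $O(n^{2/3})$ with average sensitivity $O(n^{2/3})$. The best previous result for weighted graphs is the main theorem of Liu, Velegkas, Yoshida and Zhou [LVYZ, Theorem 1.1; formally Theorems 7.1 and 7.3]. It has two parts.

* **Upper bound.** Given a failure probability $\gamma$, a polynomial-time algorithm with pointwise Lipschitz constant $O(n/\lambda_2)$ returns, with probability at least $1-\gamma$, a
$$\Big(1+O\big(\tfrac1{\gamma\sqrt n}\big),\ O\big(\tfrac{\lambda_2\log(1/\gamma)}{\gamma}\big)\Big)\text{-approximation}.$$
* **Lower bound.** Let $n$ be large and $\lambda<n/c$, for a large constant $c$. Any algorithm that returns an $(O(1),\lambda)$-approximation with probability $0.99$ has pointwise Lipschitz constant $\Omega(n/\lambda)$ at some instance with $\lambda_2\ge\lambda$.

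Their upper bound regularizes the cut relaxation by the Laplacian quadratic form. It proves stability of the fractional optimum by comparing trajectories of the proximal gradient method. The algorithm then solves $1/\gamma$ versions of the convex program, selects one by the exponential mechanism with a randomized parameter, and applies threshold rounding. I know of no other proof of the theorem.

### What is new

We analyze the following algorithm, with a parameter $\varepsilon>0$.

> **Algorithm.** Draw $r$ uniformly from $[0,1]$. Return the smallest set $\mathcal A_r(w)\in\mathcal F$ that minimizes
> $$c_w(X)+r\,\frac{\varepsilon\lambda_2(w)}{n}\,|X|.$$

**Theorem 1.** The algorithm needs one eigenvalue computation and one maximum flow computation. For every $r$, its output is feasible and has cut weight at most $\mathrm{OPT}(w)+\varepsilon\lambda_2(w)$. For all $w,w'\in\mathbb R_{\ge0}^E$,
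$$\mathbb E_r\,|\mathcal A_r(w)\triangle\mathcal A_r(w')|\ \le\ \Big(2+\frac2\varepsilon\Big)\frac{n}{\lambda_2(w)}\,\|w-w'\|_1 .$$
In particular, $\varepsilon=1$ gives a $(1,\lambda_2)$-approximation with $\mathrm{Lip}_{\mathcal A}(w)\le 4n/\lambda_2(w)$.

This implies the upper bound of [LVYZ], with no multiplicative error and no failure probability. It also holds for perturbations of any size, and with the same random number in both runs.

**Theorem 2.** Let $n\ge4$ and $\lambda,\eta>0$. On the complete graph $K_n$ with terminals $s,t$, there is a line segment of weight vectors with $\lambda_2=\lambda$ throughout and $\mathrm{OPT}<\lambda$ at both ends, such that the following holds. Suppose that at each end an algorithm $\mathcal A$ returns a $(1,\eta)$-approximation with probability at least $3/4$. Then at some point $w$ of the segment,
$$\mathrm{Lip}_{\mathcal A}(w)\ge\frac{n-3}{64\,\eta}.$$

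At the ends of the segment, a $(C,K\lambda_2)$-approximation is a $(1,\eta)$-approximation with $\eta=(C+K)\lambda$. So Theorem 2 gives the lower bound $\Omega(n/\lambda_2)$ of [LVYZ] for all constants $C,K$ and all $\lambda>0$. Taking $\eta=\varepsilon\lambda$ shows that Theorem 1 is optimal up to an absolute constant for every $\varepsilon\le1$.

As in the proof in [LVYZ], the point $w$ depends on the algorithm. This is unavoidable, since an algorithm with positive additive error can be constant near any one prescribed input.

### The idea and its sources

To compare the outputs for $w$ and $w'$, we construct a third objective whose minimizer lies inside both. The distance between nested sets is the difference of their sizes. The size of a minimizer is the derivative of the optimal value with respect to the price. Averaging over the price therefore turns distances between sets into differences of optimal values, and these are easy to bound.

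The ingredients are classical. The nesting argument is due to Topkis [T], and is familiar from parametric maximum flow [GGT]. The derivative formula is the finite case of the envelope theorem. Deriving an $\ell_1$ bound from monotonicity and control of total mass is in the spirit of Crandall and Tartar [CT]. The new step is to combine them through the comparison objective (2) below. Our lower bound follows the plan of [LVYZ], which moves weight from one terminal to the other, on an instance whose spectrum and cuts can be read off directly. The proofs of Theorems 1 and 2 assume no result from these papers.

## 2. The upper bound

A function $f:\mathcal F\to\mathbb R$ is *submodular* if $f(X)+f(Y)\ge f(X\cap Y)+f(X\cup Y)$ for all $X,Y\in\mathcal F$. The cut function is submodular, as one checks edge by edge. Adding a multiple of $|X|$ preserves submodularity. We call $f$ *nondecreasing* if $X\subseteq Y$ implies $f(X)\le f(Y)$.

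Let $M(f,\theta)$ denote the minimizer of $f(X)+\theta|X|$ over $\mathcal F$, with ties broken first by smallest cardinality and then by a fixed order. Only finitely many linear functions of $\theta$ are being compared, so $M(f,\theta)$ is piecewise constant in $\theta$. All expectations in this section are over a uniform $r\in[0,1]$.

**Lemma 3.** Let $f,h:\mathcal F\to\mathbb R$. Suppose that $f$ is submodular and that $h-f$ is nondecreasing with values in $[0,\delta]$. Then, for $0\le a\le b$,
$$b\cdot\mathbb E\,|M(f,ra)\triangle M(h,rb)|\le\delta+(b-a)n .$$

*Proof.* Write $A_r=M(f,ra)$ and $B_r=M(h,rb)$.

*Step 1: the sets are nested.* Fix $r$, and put $\phi(X)=f(X)+ra|X|$ and $\psi(X)=h(X)+rb|X|$. Then
$$\psi(B_r)-\psi(A_r\cap B_r)\ \ge\ \phi(B_r)-\phi(A_r\cap B_r)\ \ge\ \phi(A_r\cup B_r)-\phi(A_r)\ \ge\ 0 .$$
The three inequalities hold because $\psi-\phi$ is nondecreasing, $\phi$ is submodular, and $A_r$ minimizes $\phi$. Thus $A_r\cap B_r$ also minimizes $\psi$. Since $B_r$ is a minimizer of smallest cardinality, $B_r\subseteq A_r$.

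*Step 2: their average sizes are close.* The functions
$$F(r)=\min_{X\in\mathcal F}\big(f(X)+ra|X|\big),\qquad H(r)=\min_{X\in\mathcal F}\big(h(X)+rb|X|\big)$$
are continuous and piecewise linear, with slopes $a|A_r|$ and $b|B_r|$. We have $F(1)\le H(1)$ because $f\le h$ and $a\le b$. We have $H(0)\le F(0)+\delta$ because $h\le f+\delta$. Integrating the slopes gives
$$a\,\mathbb E|A_r|-b\,\mathbb E|B_r|=\big(F(1)-F(0)\big)-\big(H(1)-H(0)\big)\le\delta .$$
By Step 1, $|A_r\triangle B_r|=|A_r|-|B_r|$. Hence
$$b\,\mathbb E|A_r\triangle B_r|\le\delta+(b-a)\,\mathbb E|A_r|\le\delta+(b-a)n.\qquad\square$$

**Proposition 4.** For all $w,w'\in\mathbb R_{\ge0}^E$ and $a,b\ge0$,
$$\max(a,b)\cdot\mathbb E\,|M(c_w,ra)\triangle M(c_{w'},rb)|\le 2\|w-w'\|_1+|a-b|\,n .$$

*Proof.* By symmetry, assume $a\le b$. Put $\delta=\|w-w'\|_1$. For an edge $e$, let $p_e(X)$ be the indicator that at least one end of $e$ lies in $X$, and let $q_e(X)$ be the indicator that both ends do. These functions are nondecreasing, and $c_w=\sum_e w_e(p_e-q_e)$. Define
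$$h=\sum_{e\in E}\Big(\max(w_e,w'_e)\,p_e-\min(w_e,w'_e)\,q_e\Big).\tag{2}$$
Then
$$h-c_w=\sum_{e\in E}\Big(\big(\max(w_e,w_e')-w_e\big)\,p_e+\big(w_e-\min(w_e,w_e')\big)\,q_e\Big).$$
The coefficients are nonnegative and sum to $\delta$. So $h-c_w$ is nondecreasing with values in $[0,\delta]$. Since (2) is symmetric in $w$ and $w'$, the same is true of $h-c_{w'}$. Lemma 3, applied twice, gives
$$b\,\mathbb E|M(c_w,ra)\triangle M(h,rb)|\le\delta+(b-a)n,\qquad b\,\mathbb E|M(c_{w'},rb)\triangle M(h,rb)|\le\delta .$$
Add these and use the triangle inequality. $\square$

**Proof of Theorem 1.** Put $a=\varepsilon\lambda_2(w)/n$, so that $\mathcal A_r(w)=M(c_w,ra)$.

*Computation.* Contract $S$ to a source and $T$ to a sink. Join every other vertex to the sink by an extra edge of capacity $ra$. The cut with source side $X$ now has capacity $c_w(X)+ra|X|-ra|S|$. A maximum flow yields the minimum cut with the smallest source side, namely the vertices reachable from the source in the residual network.

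*Approximation.* If $X^*$ is an optimal feasible set, then
$$c_w(\mathcal A_r(w))\le c_w(X^*)+ra|X^*|\le\mathrm{OPT}(w)+\varepsilon\lambda_2(w).$$

*Stability.* Every unit vector $y$ satisfies $(y_u-y_v)^2\le2$. So (1) gives $|\lambda_2(w)-\lambda_2(w')|\le2\|w-w'\|_1$. With $b=\varepsilon\lambda_2(w')/n$, this says $|a-b|\,n\le2\varepsilon\|w-w'\|_1$. Proposition 4 now gives
$$\frac{\varepsilon\lambda_2(w)}n\ \mathbb E|\mathcal A_r(w)\triangle\mathcal A_r(w')|\le(2+2\varepsilon)\|w-w'\|_1 .$$
Using the same $r$ in both runs is a coupling, so the bound also holds for EMD. $\square$

## 3. The lower bound

**Proof of Theorem 2.** Fix a vertex $z\ne s,t$, and put $W=V\setminus\{s,t,z\}$, $k=|W|=n-3$ and $D=4\eta/k$. For $x\in[0,1]$, define $w^x$ as follows. Give every edge of $K_n$ weight $\lambda/n$. Then, for each $v\in W$, add $xD$ to the edge $sv$ and $(1-x)D$ to the edge $tv$. Thus
$$\|w^x-w^{x'}\|_1=2kD\,|x-x'|=8\eta\,|x-x'|.\tag{3}$$

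*The eigenvalue.* In (1), the uniform weights contribute exactly $\lambda$ for every admissible $y$. The added weights contribute a nonnegative amount, which is zero for an admissible $y$ that is constant on $V\setminus\{z\}$. Hence $\lambda_2(w^x)=\lambda$.

*The two ends.* For a feasible set $X$,
$$c_{w^0}(X)=\frac\lambda n|X|(n-|X|)+D\,|X\cap W| .$$
The set $\{s\}$ minimizes both terms. So $\mathrm{OPT}(w^0)=\lambda(n-1)/n<\lambda$, and every $(1,\eta)$-approximation for $w^0$ has $|X\cap W|\le\eta/D=k/4$. Symmetrically, $\mathrm{OPT}(w^1)<\lambda$, and every $(1,\eta)$-approximation for $w^1$ has $|W\setminus X|\le k/4$.

Let $\mu(x)=\mathbb E|\mathcal A(w^x)\cap W|$. The success probability is at least $3/4$, so
$$\mu(0)\le\frac34\cdot\frac k4+\frac14\cdot k=\frac{7k}{16},\qquad \mu(1)\ge\frac34\cdot\frac{3k}4=\frac{9k}{16}.$$

*A steep point.* Call an interval $[x,x']$ with $x<x'$ *steep* if $\mu(x')-\mu(x)\ge\frac k8(x'-x)$. The interval $[0,1]$ is steep. Whenever a steep interval is split in two, one of the parts is steep. Repeated bisection therefore gives nested steep intervals shrinking to a point $x^*$. Splitting these at $x^*$ where necessary gives arbitrarily short steep intervals with $x^*$ as an endpoint.

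Let $x$ be the other endpoint of such an interval. Since $\big||X\cap W|-|X'\cap W|\big|\le|X\triangle X'|$ for all sets $X,X'$, equation (3) gives
$$\mathrm{EMD}\big(\mathcal A(w^{x}),\mathcal A(w^{x^*})\big)\ge|\mu(x)-\mu(x^*)|\ge\frac k8|x-x^*|=\frac{k}{64\eta}\,\|w^x-w^{x^*}\|_1 .$$
Letting $x\to x^*$ proves $\mathrm{Lip}_{\mathcal A}(w^{x^*})\ge k/(64\eta)$. $\square$

This completes the proof of both parts of the main theorem of [LVYZ].

## 4. Remarks

**Finite precision.** Like the algorithm of [LVYZ], ours is stated using the real number $\lambda_2$ and a uniform real sample. For rational $w$ and $\varepsilon$, its output distribution can be sampled exactly from random bits in expected polynomial time.

If the edges of positive weight do not connect $V$, then $a=\varepsilon\lambda_2/n$ is zero and no sampling is needed. Otherwise, in round $j=1,2,\dots$, reveal the first $j$ bits of $r$ and compute $a$ to relative error $2^{-j}$. This takes time polynomial in $j$ and the input length. It gives rationals $0\le\theta^-\le ra\le\theta^+$ with $\theta^+-\theta^-=O(2^{-j}a)$. If $M(c_w,\theta^-)=M(c_w,\theta^+)$, return this set.

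By Step 1 of Lemma 3 with $h=f$, the set $M(c_w,\theta)$ shrinks as $\theta$ grows. So the returned set equals $M(c_w,ra)$. Moreover, $M(c_w,\theta)$ changes at no more than $n$ values of $\theta$. Round $j$ fails only if $ra$ is within $O(2^{-j}a)$ of one of them, which has probability $O(n2^{-j})$.

**Dynamic recourse.** Draw $r$ once and keep it while edges of unit weight are inserted and deleted, in a sequence independent of $r$. Theorem 1 maintains a $(1,\lambda_2)$-approximation in which each update moves at most $4n/\lambda_2$ vertices in expectation. This recovers the dynamic result [LVYZ, Corollary 1.2].

**Other error budgets.** The upper bound used only that $\lambda_2$ is nonnegative and Lipschitz in $w$. Let $\alpha(w)\ge0$ be any efficiently computable function with $|\alpha(w)-\alpha(w')|\le L\|w-w'\|_1$. The same proof with $a=\alpha(w)/n$ gives a $(1,\alpha(w))$-approximation with Lipschitz constant at most $(2+L)n/\alpha(w)$. Two choices are of interest.

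* A constant $\alpha$ gives Lipschitz constant $2n/\alpha$, which is optimal up to a constant factor by Theorem 2. On unweighted graphs, $\alpha=\sqrt n$ gives additive error $\sqrt n$ and sensitivity at most $2\sqrt n$ to the deletion of any edge. This improves both $O(n^{2/3})$ bounds of [VY].
* The function $\alpha=\varepsilon\,\mathrm{OPT}$ has $L=\varepsilon$. It gives a purely multiplicative $(1+\varepsilon)$-approximation with Lipschitz constant at most $(2+\varepsilon)n/(\varepsilon\,\mathrm{OPT})$.

**Relation to regularization.** The level sets of a cut relaxation regularized by $\frac a2\|y\|_2^2$ are parametric minimum cuts [H, CD]. Consequently, for fixed $a$ and up to exchanging the two sides of the cut, our algorithm has the same output distribution as the "naïve" algorithm of [LVYZ, Appendix B]. There, strong convexity gives the Lipschitz bound $O(n/a)$, and the algorithm is set aside as suboptimal. Proposition 4 gives $2/a$. The missing factor of $n$ was thus lost in the analysis, and the unweighted regularizer already achieves the optimal trade-off.
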